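\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\prk}{\operatorname{prk}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Strength and partition rank under symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A form of small strength is a short sum of products, but such an expression
may break the symmetries of the form. We show that they can be restored at a
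polylogarithmic cost, uniformly in the group. Under mild conditions on the
characteristic, a form of fixed degree and border strength $r$ that is invariant
under a finite group or a complex reductive group lies in an ideal generated by
a representation of dimension at most $r(\log 2r)^{O(1)}$, up to a constant
factor, consisting of forms of lower degree. We prove the analogous statements
for partition rank and for stable ideals of height $r$. They follow from a
vanishing theorem, in all positive degrees, for group cohomology with cochains
of bounded partition rank.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $K$ be a perfect field, let $V$ be a finite-dimensional $K$-vector space,
and let $f\in S^dV$ be a form of degree $d\ge2$. The first of the following two
invariants goes back to Schmidt \cite{Sch85}.

\begin{de}
The {\em strength} $s_K(f)$ is the least number of forms of degrees in
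$\{1,\ldots,d-1\}$ that generate an ideal containing $f$. The {\em border
strength} $\ul{s}(f)$ is the least $r$ such that $f$ is in the Zariski closure
of the set of forms over $\ol{K}$ of strength at most $r$.
\end{de}

Bik-Draisma-Lampert-Ziegler \cite{BDLZ25} proved that $s_K(f)$ is at most a
polynomial in $\ul{s}(f)$ if $\cha(K)=0$ or $\cha(K)>d$. So a short expression
that exists only in the limit, or only over $\ol{K}$, can be traded for one over
$K$. We show that it can even be traded for one that respects the symmetries of
$f$, with almost no loss in length.

Throughout, $a\lesssim r$ means $a\le Cr(\log 2r)^C$, where $\log=\log_2$.
Subscripts indicate what $C$ may depend on. It never depends on the field, the
group, or the dimensions of the spaces. We always take $r\ge1$.

\subsection{Strength and symmetries}

We call a group $G$ {\em admissible} if either $G$ is finite of order invertible
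in $K$, or $K=\CC$ and $G$ is a reductive algebraic group. In the second case
representations are understood to be algebraic.

\begin{de}
Let $V$ be a representation of $G$ and let $f$ be invariant. The {\em
equivariant strength} $s_K^G(f)$ is the least dimension of a $G$-stable graded
subspace of $\bigoplus_{e=1}^{d-1}S^eV$ that generates an ideal containing $f$.
\end{de}

Clearly $s_K^G(f)\ge s_K(f)\ge\ul{s}(f)$.

\begin{ex}
The quadric $x_1^2+\cdots+x_n^2$ over $\CC$ has strength $\lceil n/2\rceil$. Its
equivariant strength for the orthogonal group is $n$, because the space of
linear forms is irreducible.
\end{ex}

For finite $G$, taking all translates of the generators gives $s_K^G(f)\le
|G|\,s_K(f)$. Our main theorem removes the dependence on $G$.

\begin{thm}\label{thm:strength}
Assume that $\cha(K)=0$ or $\cha(K)>d$. If $f\in S^dV$ is invariant under an
admissible group $G$ and $\ul{s}(f)\le r$, then $s_K^G(f)\lesssim_d r$.
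\end{thm}

So, up to a polylogarithmic factor, the border strength of an invariant is
determined by representation theory. For instance, suppose that $f$ is not in the
ideal generated by the irreducible subrepresentations of dimension $<\rho$ of
$S^1V,\ldots,S^{d-1}V$. Then $\rho\lesssim_d\ul{s}(f)$. For a torus, the theorem
says that a form which is homogeneous for some multigrading has a nearly optimal
expression with multihomogeneous factors.

\subsection{Ideals of small height}

The same method applies to any number of forms at once.

\begin{thm}\label{thm:ideal}
Assume that $\cha(K)=0$ or $\cha(K)>d$, and let $G$ be admissible. Let $I$ be a
$G$-stable ideal of height $h$ in the symmetric algebra of $V$, generated by
forms of degrees in $\{1,\ldots,d\}$. Then $I$ is contained in the ideal
generated by a $G$-stable graded subspace of $\bigoplus_{e=1}^dS^eV$ of dimension
$\lesssim_d h$.
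\end{thm}

Apply this to the partial derivatives of an invariant $f$ and use Euler's
identity. It follows that Theorem~\ref{thm:strength} also holds when $r$ is the
codimension of the singular locus of $f$.

\subsection{Connections to the literature}

For trivial $G$, linear bounds are now known: over algebraically closed fields
by \cite{Sch85,KLP21,CM23}, and over infinite perfect fields and finite fields
by work of Chen-Ye \cite{CY26a,CY26b}; see also \cite{BL24}. So the content of
Theorem~\ref{thm:strength} is its uniformity in $G$. The geometric proofs of
these bounds expand $f$ around a general point of an auxiliary variety, and the
choice of this point destroys the symmetry.

For $d\le3$ only linear generators are needed, and Kempf's optimal destabilising
flag \cite{Kem78} gives a canonical choice. This is the mechanism behind the
results on slice rank of Derksen \cite{Der22} and Kazhdan-Polishchuk
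\cite{KP21a}. For $d=4$ and Galois groups, Kazhdan-Polishchuk \cite{KP21c}
compare a decomposition with its conjugates and correct it by means of their
theorem on almost invariant operators \cite{KP21b}. Their bounds are
superexponential. This is the closest earlier work, and our strategy can be seen
as an extension of theirs to higher cocycles. For $d\ge4$ we know of no earlier
bound on $s_K^G(f)$ that is polynomial in $r$ and uniform in $G$.

The method of \cite{BDLZ25} places $f$ in a subalgebra generated by polynomially
many elements of the space $D(f)$ spanned by its partial derivatives of orders
$1,\ldots,d-1$. In \cite[\S1.4]{BDLZ25} it is asked whether linearly many
suffice. The answer is negative, so quasi-linear bounds cannot be reached along
that route.

\begin{prop}\label{prop:Df}
Assume that $\cha(K)\neq2$. For every $r$ there is a cubic $f$ of strength at
most $2r$ that lies in no subalgebra generated by fewer than $r^2/2$ elements of
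$D(f)$.
\end{prop}

We do not know whether our logarithmic factors are needed, and our proof uses
complete reducibility.

\begin{question}
Does Theorem~\ref{thm:strength} hold with a bound linear in $r$? For an arbitrary
group $G$, does $f$ lie in a $G$-stable ideal generated by $\lesssim_d r$ forms
of lower positive degree?
\end{question}

\subsection{Equivariant partition rank}

Let $V_1,\ldots,V_d$ be finite-dimensional representations of $G$, and write
$V_S:=\bigotimes_{i\in S}V_i$ for $S\subseteq[d]$. For $t\in V_{[d]}$ let
$\rk_S(t)$ be the rank of $t$ as a matrix in $V_S\otimes V_{S^c}$.

\begin{de}
Naslund's {\em partition rank} $\prk_K(t)$ \cite{Nas20} is the minimum of
$\sum_S\rk_S(t_S)$ over all expressions $t=\sum_St_S$, where $S$ runs over the
nonempty proper subsets of $[d]$. The {\em border partition rank} $\ul{\prk}(t)$
is obtained from it by Zariski closure over $\ol{K}$. For invariant $t$, the {\em
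equivariant partition rank} $\prk_K^G(t)$ is the same minimum, taken over the
expressions in which every $t_S$ is invariant.
\end{de}

\begin{thm}\label{thm:prank}
Let $K$ be any perfect field. If $t\in V_{[d]}$ is invariant under an admissible
group $G$ and $\ul{\prk}(t)\le r$, then $\prk_K^G(t)\lesssim_d r$.
\end{thm}

\begin{re}
The analogous statement can fail by a power of $r$ when only some sets $S$ are
allowed. Consider $t=\langle x,x'\rangle\langle y,y'\rangle$ with its symmetry
group $\mathrm{GL}_n(\CC)^2$, and allow only the partitions $xy\,|\,x'y'$ and
$xy'\,|\,x'y$. By irreducibility, an invariant expression has total rank at least
$n^2$. On the other hand, Hrube\v{s} \cite{Hru24} writes $\langle
x,x\rangle\langle y,y\rangle$ as a sum of $O(n^{1.62})$ squares of bilinear
forms, and polarising gives an expression for $t$ of total rank $O(n^{1.62})$.
\end{re}

\subsection{Cocycles of bounded partition rank}

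An {\em $m$-cochain} on a set $\Omega$ is an alternating function from
$\Omega^{m+1}$ to a vector space, and $\delta$ is the simplicial coboundary. The
equivariant cochains on $G$ with values in a representation are the alternating
homogeneous cochains of group cohomology.

\begin{thm}\label{thm:cocycle}
Let $K$ be infinite and $G$ finite of order invertible in $K$; or let $K=\CC$ and
$G$ a compact Lie group, in which case all cochains are Borel. Let $m\ge1$ and
let $c:G^{m+1}\to V_{[d]}$ be an equivariant cocycle whose values have partition
rank at most $r$. Then $c=\delta b$ for an equivariant cochain $b$ whose values
have partition rank $\lesssim_{d,m}r$.
\end{thm}

Hence an equivariant cochain whose coboundary has small partition rank is close
to a cocycle. Problems of this type were introduced by Kazhdan-Ziegler under the
name {\em approximate cohomology} \cite{KZ18}. For $m=1$ we obtain the following:
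if $\prk_K(gt-t)\le r$ for all $g\in G$, then $\prk_K(t-t_0)\lesssim_d r$ for
some invariant $t_0$. This extends the theorem on almost invariant operators in
\cite{KP21b} to tensors of any order.

\subsection{Proof overview}

Take any decomposition $t=t_S+t'$ of an invariant tensor, where $t'$ collects the
terms for the sets other than $S$. The differences $gt_S-t_S=t'-gt'$ are small in
two ways, and they form a cocycle. If this cocycle has a primitive that is small
in both ways, then $t_S$ and $t'$ can be made invariant.

Proposition~\ref{prop:uncross} describes the tensors that are small in both ways,
using only sets that do not cross $S$. A Mayer--Vietoris argument then reduces
everything to families of pairwise noncrossing sets, at the price of raising the
cohomological degree. Such families are handled by Theorem~\ref{thm:Master}. It
says that, apart from a space of small dimension, cocycles with values in small
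subspaces have primitives in slightly larger subspaces which do not depend on the
cocycle. These subspaces are equivariant, so the primitives can be averaged.

\section{Preliminaries}

In Sections 2 and 3 the field $K$ need not be perfect.

\subsection{Ranks attached to families}

Fix finite-dimensional spaces $V_0,\ldots,V_k$ and put
$M:=V_0\otimes\cdots\otimes V_k$. For $S\subseteq[k]$, the complement $S^c$ is
taken in $\{0,\ldots,k\}$. A {\em family} is a set $\cF$ of nonempty subsets of
$[k]$. For $t\in M$ let $\rk_\cF(t)$ be the least $r$ for which
\[ t=\sum_{l=1}^ra_l\otimes b_l,\qquad a_l\in V_{S_l},\quad b_l\in V_{S_l^c},
\quad S_l\in\cF. \]
If $\cF=\emptyset$ and $t\ne0$, this is $\infty$. Write $\cP(B)$ for the family
of all nonempty subsets of $B$, and $\partial S:=\cP(S)\setminus\{S\}$. Then
$\rk_{\cP([k])}$ is the partition rank on $M$. The following observation is
immediate.

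\begin{lm}\label{lm:mono}
Let $\Gamma\subseteq[k]$, and suppose that each member of $\cF$ contains $\Gamma$
or is disjoint from it. Then $\rk_\cF(Pt)\le\rk_\cF(t)$ for every linear map
$P:V_\Gamma\to V_\Gamma$.
\end{lm}

\subsection{Taylor expansion}

The next lemma is a version of an argument from \cite{Sch85,KLP21,CM23}. We
divide the variables $x$ into blocks and grade by the degree in each block.

\begin{lm}\label{lm:taylor}
Let $f$ be a form of multidegree $e$, let $z$ be a $K$-point, and let
$g_1,\ldots,g_h\in K[[x]]$ have constant term zero. If
$f(z+x)\in(g_1,\ldots,g_h)$, then $f$ lies in the ideal generated by the
homogeneous components of the $g_i$ of nonzero multidegree $\le e$. If $f$ is
multilinear and $\cha(K)=p$, then it suffices that
$f(z+x)\in(g_1,\ldots,g_h)$ modulo the $p$-th powers of the variables.
\end{lm}

\begin{proof}
Take components of multidegree $e$. That of $f(z+x)$ is $f(x)$, and a multiple of
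the $p$-th power of a variable has no multilinear component.
\end{proof}

\subsection{Uncrossing}

Karam \cite{Kar23} studied what follows when a tensor has bounded rank for two
families of partitions. We need a statement of this kind with linear bounds. We
say that $K$ is {\em large} if it is infinite, or finite of sufficiently large
size in terms of $\dim V_0,\ldots,\dim V_k$.

\begin{prop}\label{prop:uncross}
Let $K$ be large, let $S,B\subseteq[k]$ be disjoint with $S\ne\emptyset$, and let
$\cF$ be a family of subsets of $S\cup B$ none of which contains $S$. If
$\rk_S(t)\le r$ and $\rk_\cF(t)\le r$, then there is a linear map $P:V_S\to V_S$
with
\[ \rk_{\partial S}(Pt)\le2r\quad\text{and}\quad
\rk_{\cP(B)}((1-P)t)\le2^{|B|+1}r. \]
\end{prop}

\begin{proof}
Put $E:=\prod_{j\in B}V_j^*$ and $W:=(V_{(S\cup B)^c})^*$, and regard $t$ as a
multilinear map $\phi:E\times W\to V_S$. Its image spans a space of dimension at
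most $r$. Write $t=\sum_{l\le r}a_l\otimes b_l$ with $a_l\in V_{S_l}$ and
$S_l\in\cF$.

We first construct a variety $Y\subseteq E$ on which all $a_l$ with
$S_l\subseteq B$ vanish. Run through $j\in B$ in increasing order. Over the
variety constructed in the earlier factors, those equations $a_l=0$ that have
$\max S_l=j$ are linear in $y_j\in V_j^*$. Pass to the open set where a nonzero
minor of maximal size is invertible, and take the bundle of solutions. The
resulting locally closed $Y$ is isomorphic over $K$ to a nonempty open subset of
an affine space, and locally its ideal has at most $r$ generators.

Let $s\le r$ be the generic rank of the partial differential $d_y\phi$ on
$Y\times W$. Choose a $K$-point $(y_0,w_0)$ at which this rank is attained. This
amounts to avoiding a hypersurface, in an affine space, whose degree is bounded
in terms of the $\dim V_i$; so it is possible for large $K$. Let $H\subseteq V_S$
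be the image of the full differential of $\phi|_{Y\times W}$ at $(y_0,w_0)$, and
let $P$ be a projection onto $H$.

On $Y\times W$ we have
\[ \phi(y,w)=\sum_{l:\,S_l\not\subseteq B}\alpha_l(y)\otimes\beta_l(y,w),\qquad
\alpha_l(y)\in V_{S\cap S_l},\quad\beta_l(y,w)\in V_{S\setminus S_l}, \]
where both $S\cap S_l$ and $S\setminus S_l$ belong to $\partial S$. By the Leibniz
rule, $H$ lies in the sum of the spaces $\alpha_l(y_0)\otimes V_{S\setminus S_l}$
and $V_{S\cap S_l}\otimes\beta_l(y_0,w_0)$. This gives the first inequality.

For the second, choose coordinates $\xi_1,\ldots,\xi_s$ of $\phi-\phi(y_0,w_0)$
whose $y$-differentials are independent at $(y_0,w_0)$. Complete them to formal
coordinates $(\xi,u,w-w_0)$ on $Y\times W$, where the $u_i$ are functions of $y$.
The vector fields $\partial/\partial u_i$ annihilate $w$ and $\xi$. Since
$d_y\phi$ has generic rank $s$, they annihilate $\phi$. So $\phi$ is a power
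series in $\xi$, $w-w_0$ and the $u_i^p$, where $p=\cha(K)$; in characteristic
zero we omit the $u_i^p$. Let $J$ be the ideal generated by these elements.
Modulo $J$, each coordinate derivative of $\phi$ is a constant, and this constant
lies in $H$.

For $w'\in W$, the function $\phi(y,w')$ is the derivative of $\phi$ in the
direction $w'$ at fixed $y$. It is therefore a combination of the coordinate
derivatives with power series coefficients. Hence all coordinates of
$(1-P)\phi(y,w')$ lie in $J$. Now set $w=w_0$ and lift to the completed local
ring of $E$ at $y_0$. Modulo $p$-th powers of the local coordinates, all these
multilinear forms in $y$ lie in the ideal generated by the equations of $Y$ and
the $\xi_i(y,w_0)$. These are at most $2r$ series, and they do not depend on
$w'$. Lemma~\ref{lm:taylor} gives the second inequality.
\end{proof}

\subsection{Semilinear actions and Mayer--Vietoris}

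To treat field extensions along with linear symmetries, we let a finite group $G$
act on $K$, possibly trivially, and semilinearly on all vector spaces. We assume
that
\begin{equation}\label{eq:theta}
\textstyle\sum_{g\in G}g\theta=1\quad\text{for some }\theta\in K.
\end{equation}
This condition passes to subgroups. The {\em average} of $x$ is $\sum_gg(\theta
x)$. By averaging a projection, we see that every stable subspace is the image of
an equivariant projection.

A {\em rank function} is a $G$-invariant subadditive function
$\nu:M\to\mathbb{Z}_{\ge0}\cup\{\infty\}$ that vanishes at $0$ and is invariant
under nonzero scalars. We call $\nu$ {\em acyclic} if, for every $m\ge1$, every
equivariant $m$-cocycle on $G$ whose values satisfy $\nu\le r$ is the coboundary
of an equivariant cochain whose values satisfy $\nu\lesssim_{k,m}r$. This
property is unaffected if $\nu$ changes by a factor bounded in terms of $k$.
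Define
\[ \nu_1\vee\nu_2:=\max(\nu_1,\nu_2),\qquad
(\nu_1\wedge\nu_2)(t):=\min_{t=t_1+t_2}\bigl(\nu_1(t_1)+\nu_2(t_2)\bigr). \]

\begin{lm}\label{lm:MV}
Suppose that $\nu_1\vee\nu_2$ is acyclic.
\begin{enumerate}
\item An invariant $t$ with $(\nu_1\wedge\nu_2)(t)\le r$ is a sum $t_1+t_2$ of
invariants with $\nu_i(t_i)\lesssim_kr$.
\item If $\nu_1$ and $\nu_2$ are acyclic, then so is $\nu_1\wedge\nu_2$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $c$ be an equivariant $m$-cocycle, $m\ge0$, with $\nu_1\wedge\nu_2\le r$. From
each orbit of $(m+1)$-subsets of $G$ choose an ordered representative $F$, and
write $c(F)=x_1+x_2$ with $\nu_i(x_i)\le r$. The stabiliser of the set $F$ acts
freely on it, so it has at most $m+1$ elements. Average the $x_i$ over the
stabiliser, with its action twisted by the sign of the permutation of $F$, and
extend by equivariance. We get $c=c_1+c_2$ with equivariant $c_i$ and
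$\nu_i(c_i)\le(m+1)r$.

The cocycle $\delta c_1=-\delta c_2$ is $O_m(r)$ for both $\nu_1$ and $\nu_2$. So
it equals $\delta e$ with $e$ equivariant and $(\nu_1\vee\nu_2)(e)\lesssim r$.
Then $c=(c_1-e)+(c_2+e)$ is a sum of two equivariant cocycles, which are
$\lesssim r$ for $\nu_1$ and $\nu_2$ respectively. This proves (2). It also
proves (1), since equivariant $0$-cocycles are invariants.
\end{proof}

\section{Proof of Theorem~\ref{thm:cocycle} for finite $G$}\label{sec:finite}

In this section $K$ is large and $G$ is a finite group satisfying
\eqref{eq:theta}.

\subsection{Cocycles with values in small subspaces}

Fix $m\ge1$ and a representation $N$ of $G$. For each $(m+1)$-subset $F\subseteq
G$ let $R(F)\subseteq N$ be a subspace of dimension at most $r$, such that
$R(gF)=gR(F)$. Put
\[ L:=\lceil C\log2r\rceil,\qquad\eps:=2^{-L/2}, \]
where $C$ is sufficiently large in terms of $m$. In this subsection implied
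constants depend only on $m$, and not on $C$.

A {\em system} assigns to each subset $I\subseteq G$ the space
\[ A(I)=\sum_{F\subseteq\kappa(I)}R(F), \]
where $\kappa$ is an equivariant, inclusion-preserving map on subsets of $G$ with
$I\subseteq\kappa(I)$ and $|\kappa(I)|\le(L|I|)^{O(1)}$. We will start with
$\kappa(I)=I$ and enlarge $\kappa$ a bounded number of times.

\begin{thm}\label{thm:Master}
There are a system $A$ and a set $\Sigma\subseteq G$ of size $O(L)$ with the
following property. Let $z$ be an $m$-cocycle on $G$, not necessarily
equivariant, with $z(F)\in R(F)$ for all $F$ and $z(F)=0$ for
$F\subseteq\Sigma$. Then $z=\delta b$ for a cochain $b$ with $b(I)\in A(I)$ for
all $I$.
\end{thm}

Every cocycle $z$ is the coboundary of its {\em cone} $z(x,\cdot)$, for any vertex
$x$. This includes $0$-cocycles, with the convention that a $(-1)$-cochain is a
single vector. But the subspaces containing the values of a cone depend on $x$,
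whereas $A$ must be equivariant. We will use cones only near a nonempty set $I$,
where the apex can be moved along with $I$. The idea of taking random cones is
due to Gromov \cite{Gro10}, and the fat sets below are borrowed from work on
high-dimensional expanders \cite{KKL16,EK16}.

\begin{lm}\label{lm:sample}
Let $X_1,\ldots,X_L,Y_1,\ldots,Y_L$ be independent, identically distributed
random subspaces of a vector space $Z$. Then
$\bigcap_iX_i\subseteq\sum_iY_i$ with probability at least $1-2^{-L}\dim Z$.
\end{lm}

\begin{proof}
Put $X:=\bigcap_{i\le j}X_i$ and $Y:=\sum_{i\le j}Y_i$, and let $q_j$ be the
dimension of the image of $X$ in $Z/Y$. For a subspace $U$ let $a(U)$ be the
dimension of the image of $X\cap U$ in $Z/Y$. Then $q_{j+1}\le a(X_{j+1})$ and
$q_{j+1}\le q_j-a(Y_{j+1})$. Adding these and taking expectations gives
$2\,\mathbb{E}q_{j+1}\le\mathbb{E}q_j$. Hence $\mathbb{E}q_L\le2^{-L}\dim Z$.
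\end{proof}

We regard a tuple $\sigma\in G^n$ as a labelling of the abstract vertices
$1,\ldots,n$, and we label the elements of $G$ by themselves. A cochain on
labelled vertices {\em lies in $A_I$} if its value on a face with set of labels
$J$ belongs to $A(I\cup J)$.

\begin{lm}\label{lm:step}
Let $A$ be a system and $n=O(L)$. There is a system $A^+\supseteq A$ such that,
for every $I\subseteq G$ with $1\le|I|\le m$, all but a fraction $\eps$ of the
tuples $\sigma\in G^{n+L}$ have the following property:
\begin{itemize}
\item[$(*)$] every $(m-|I|)$-cocycle on $[n+L]$ that lies in $A_I$ restricts on
$[n]$ to the coboundary of a cochain that lies in $A^+_I$.
\end{itemize}
\end{lm}

\begin{proof}
Fix $I$. Given $\sigma_1,\ldots,\sigma_n$, let $Z$ be the space of
$(m-|I|)$-cochains on $[n]$ that lie in $A_I$. Then $\dim Z\le rL^{O(1)}\le
2^{L/2}$. For $x\in G$ let $X(x)\subseteq Z$ consist of the elements that are
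coboundaries of cochains in $A_{I\cup\{x\}}$. Taking cones shows that the
restriction of a cocycle as in $(*)$ lies in $X(\sigma_i)$ for every $i>n$.

Choose $\sigma$ and $\tau\in G^L$ uniformly at random. By Lemma~\ref{lm:sample},
the inclusion $\bigcap_{i>n}X(\sigma_i)\subseteq\sum_jX(\tau_j)$ fails with
probability at most $\eps$. Fix a $\tau$ for which it fails for at most a
fraction $\eps$ of all $\sigma$. Let $s(I)$ be the set of translates of the
$\tau_j$ by the stabiliser of $I$, so that $|s(I)|\le mL$. Do this for one $I$ in
each orbit and put $s(gI):=gs(I)$. The system defined by
\[ \kappa^+(J):=\kappa\Bigl(J\cup\bigcup_{I\subseteq J,\ 1\le|I|\le m}s(I)\Bigr) \]
has the required property.
\end{proof}

The {\em density} of a $p$-cochain on a subset of $G$ is the fraction of the
tuples in $G^{p+1}$ at which it is defined and nonzero.

\begin{lm}\label{lm:pass}
For every system $A$ there is a system $A'\supseteq A$ with the following
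properties.
\begin{enumerate}
\item There is a set $\Sigma\subseteq G$ of size $O(L)$ such that, for every
$m$-cocycle $\zeta$ on $G$ in $A_\emptyset$ that vanishes on $\Sigma$, there is a
cochain $\beta$ in $A'_\emptyset$ for which $\zeta-\delta\beta$ has density
$O(\eps)$.
\item Let $1\le|I|\le m$, and let $\zeta$ be an $(m-|I|)$-cochain on $G$ in $A_I$
such that $\delta\zeta$ has density at most $\eta$. Then there is a cochain
$\beta$ on $G\setminus I$ in $A'_I$ for which $\zeta-\delta\beta$ has density at
most $O(\eps)+L^{O(1)}\eta$.
\end{enumerate}
\end{lm}

\begin{proof}
Put $n_j:=1+(m+1-j)L$ for $0\le j\le m+1$. Let $A^0:=A$, let $A^{j+1}$ be
obtained from $A^j$ by Lemma~\ref{lm:step} with $n=n_{j+1}$, and put
$A':=A^{m+1}$. We prove both parts together, taking $I=\emptyset$ and $\eta=0$ in
(1). Write $p:=m-|I|$.

Given $\sigma\in G^{n_0}$, call $J\subseteq G\setminus I$ {\em good} if
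\begin{enumerate}
\item[(a)] $\delta\zeta$ vanishes on all tuples from
$J\cup\{\sigma_1,\ldots,\sigma_{n_0}\}$, and
\item[(b)] for each $J'\subseteq J$ of size $j\le p$ with $I\cup J'\ne\emptyset$,
the tuple $(\sigma_1,\ldots,\sigma_{n_j})$ has property $(*)$ for the system
$A^j$ and the set $I\cup J'$.
\end{enumerate}
Subsets of good sets are good. Choose $\sigma$ and $F\in G^{p+1}$ uniformly at
random. By a union bound, the probability that $F$ has distinct entries outside
$I$ but is not good is at most $O(\eps)+L^{O(1)}\eta$. Fix a $\sigma$ for which
this bound holds, and let $\Sigma$ be its set of entries. In (1), condition (a)
is vacuous, so $\sigma$ can be chosen independently of $\zeta$.

Pull $\zeta$ back to a cochain $\zeta_0$ on $(G\setminus I)\sqcup[n_0]$. The {\em
outer part} of a face is its intersection with $G\setminus I$. For
$j=0,\ldots,p+1$ we construct a cochain $\zeta_j$ on $(G\setminus I)\sqcup[n_j]$
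that lies in $A^j_I$, differs from $\zeta_0$ by the coboundary of a cochain in
$A^j_I$, and vanishes on all faces whose outer part is good and of size less than
$j$.

Suppose that $\zeta_j$ is given with $j\le p$. Let $J$ be a good set of size $j$,
with a fixed order. By (a) and the vanishing property of $\zeta_j$, the cochain
$\zeta_j(J,\cdot)$ on $[n_j]$ is a cocycle of degree $p-j=m-|I\cup J|$. By (b),
its restriction to $[n_{j+1}]$ equals $\delta\gamma_J$ for some $\gamma_J$ in
$A^{j+1}_{I\cup J}$. In the case $I=J=\emptyset$ this cocycle is zero by
assumption, and we take $\gamma_J=0$. Define a $(p-1)$-cochain $\gamma$ by
$\gamma(J,\cdot):=(-1)^j\gamma_J$ on the faces whose outer part is such a $J$,
and by zero elsewhere. Then $\delta\gamma$ vanishes on faces with fewer than $j$
outer vertices, and it agrees with $\zeta_j$ on faces with outer part $J$. So we
may take $\zeta_{j+1}:=\zeta_j-\delta\gamma$.

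Finally, let $F$ be good of size $p+1$. Then $\delta\zeta_{p+1}$ vanishes on the
face consisting of $F$ and the abstract vertex $1$. Apart from
$\pm\zeta_{p+1}(F)$, all terms in this identity have a good outer part of size
$p$. Hence $\zeta_{p+1}(F)=0$, and restricting to $G\setminus I$ proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Master}]
Call an $m$-cocycle $z$ on $G$ {\em $(j,\eta)$-sparse} if $z(I,\cdot)$ has
density at most $\eta$ for every $j$-subset $I\subseteq G$. Apply
Lemma~\ref{lm:pass}(1) to the system with $\kappa(I)=I$. This gives $\Sigma$, and
after subtracting a coboundary we may assume that $z$ is $(0,O(\eps))$-sparse.

We claim the following for $1\le j\le m$. If $z$ lies in $A_\emptyset$ and is
$(j-1,\eta)$-sparse, with $0<\eta\le1$, then there is a cochain $b$ in
$A'_\emptyset$ such that $z-\delta b$ is $(j,\eta')$-sparse, where
$\eta'=L^{O(1)}(\eps+\sqrt\eta)$.

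Call a $j$-subset $I$ {\em fat} if $\zeta_I:=z(I,\cdot)$ has density greater than
$\sqrt\eta$. Since $\delta z=0$, the cochain $\delta\zeta_I$ is a signed sum of
the $z(I\setminus\{x\},\cdot)$ with $x\in I$, so it has density at most $j\eta$.
For fat $I$, let $\beta_I$ be given by Lemma~\ref{lm:pass}(2). Define $b_I$ by
$b_I(I,\cdot):=(-1)^j\beta_I$, and by zero on faces not containing $I$. Then
$\delta b_I(I,\cdot)=\delta\beta_I$, and $\delta b_I$ vanishes on faces not
containing $I$. Put $b:=\sum_{I\text{ fat}}b_I$.

Now fix any $j$-subset $I$ and choose $y\in G^{m+1-j}$ at random. By Markov's
inequality, a given $(j-1)$-subset and a random element form a fat set with
probability at most $\sqrt\eta$. So the probability that $I\cup y$ contains a fat
set other than $I$ is $O(\sqrt\eta)$. Outside this event, and if the entries of
$(I,y)$ are distinct, $(z-\delta b)(I,y)$ equals $(\zeta_I-\delta\beta_I)(y)$ when
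$I$ is fat and $\zeta_I(y)$ otherwise. If the entries are not distinct, it is
zero. This proves the claim.

Apply the claim for $j=1,\ldots,m$. The systems that occur do not depend on $z$.
We arrive at an $(m,\eta)$-sparse cocycle $z$ with
\[ \eta\le L^{O(1)}2^{-L/2^{m+1}}<\frac1{m+1}, \]
since $C$ is large. For any $(m+1)$-subset $F$ there is then an $x\in G$ such
that $z(x,I)=0$ for all $m$-subsets $I$ of $F$. The cocycle identity gives
$z(F)=0$. So the original cocycle is the sum of the coboundaries that we
subtracted.
\end{proof}

\subsection{Laminar families}

A family is {\em laminar} if any two of its members are nested or disjoint.

\begin{prop}\label{prop:laminar}
For every laminar family $\cT$, the rank function $\nu_\cT:=\max_{S\in\cT}\rk_S$
is acyclic. Here $\nu_\emptyset:=0$.
\end{prop}

\begin{proof}
We use induction on $|\cT|$. Let $c$ be an equivariant $m$-cocycle with
$\nu_\cT(c)\le r$. If $\cT=\emptyset$, average a cone of $c$. Otherwise, let $S$
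be an inclusion-minimal member of $\cT$. For $v\in V_S^*$ let $c_v$ be the
contraction of $c$ with $v$; this is a cocycle with values in $N:=V_{S^c}$. The
spaces $R(F):=\{c_v(F)\mid v\in V_S^*\}$ are equivariant and have dimension at
most $r$. Let $A$ and $\Sigma$ be as in Theorem~\ref{thm:Master}.

The $v$ for which $c_v$ has a primitive in $A_\emptyset$ form a subspace of
$V_S^*$. It is $G$-stable because $A$ is equivariant, and it contains every $v$
for which $c_v$ vanishes on $\Sigma$. So its annihilator $U\subseteq V_S$ is
$G$-stable, with $\dim U\le r|\Sigma|^{m+1}\lesssim r$. Let $P$ be an equivariant
projection of $V_S$ onto $U$, and write $c=Pc+(1-P)c$.

Every contraction of $(1-P)c$ equals $c_v$ for some $v\in U^\perp$. Hence
$(1-P)c=\delta b$ with $b(I)\in V_S\otimes A(I)$ for all $I$. Averaging preserves
this condition, so we may take $b$ equivariant. Each element of $V_S\otimes R(F)$
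is obtained from $c(F)$ by a linear map on $V_S$. Every member of $\cT$ contains
$S$ or is disjoint from it, so Lemma~\ref{lm:mono} gives
\[ \nu_\cT(b(I))\le r|\kappa(I)|^{m+1}\lesssim r. \]

The cocycle $Pc$ has values in $U\otimes V_{S^c}$ and satisfies $\nu_\cT(Pc)\le
r$. Regard $U$ as a single tensor factor and apply the induction hypothesis to
$\cT\setminus\{S\}$. The resulting primitive also has $\rk_S\le\dim U\lesssim r$.
\end{proof}

\subsection{Reduction to laminar families}

Order the subsets of $[k]$ colexicographically: $S'<S$ if the largest element of
their symmetric difference lies in $S$. Call a family $\cF$ {\em initial} if it is
an initial segment of $\cP(\Gamma)$ in this order, where $\Gamma:=\bigcup\cF$ is
its {\em ground set}. The families $\cP(B)$ and $\partial S$ are initial.

\begin{de}
A {\em format} is a tuple $\Phi=(\cT;\cF_1,\ldots,\cF_n)$, where $\cT$ is laminar,
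the $\cF_i$ are initial with pairwise disjoint ground sets $\Gamma_i$, and each
member of $\cT$ either contains $\Gamma_i$ or is disjoint from it, for each $i$.
We put $\nu_\Phi:=\max(\nu_\cT,\rk_{\cF_1},\ldots,\rk_{\cF_n})$.
\end{de}

\begin{prop}\label{prop:format}
For every format $\Phi$, the rank function $\nu_\Phi$ is acyclic. Moreover, if
$\cF$ is initial, then every invariant $t$ with $\rk_\cF(t)\le r$ is a sum
$\sum_{S\in\cF}t_S$ of invariants with $\rk_S(t_S)\lesssim_kr$.
\end{prop}

\begin{proof}
We use induction on $\sum_i|\cF_i|$. If some $\cF_i$ is empty, then $\nu_\Phi$ is
finite only at $0$ and there is nothing to prove. If $n=0$, then
Proposition~\ref{prop:laminar} applies.

Otherwise let $S$ be the last member of $\cF_1$, and put
$\cF':=\cF_1\setminus\{S\}$ and $B:=\Gamma_1\setminus S$. The set $S$ contains the
largest element of $\Gamma_1$. So $\partial S$ and $\cP(B)$ are disjoint
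subfamilies of $\cF'$, and no member of $\cF'$ contains $S$. Put
$\cT':=\cT\cup\{S\}$, and let $\nu_1,\ldots,\nu_5$ be the rank functions of
\begin{gather*}
(\cT';\ldots),\qquad(\cT;\cF',\ldots),\qquad(\cT';\partial S,\ldots),\\
(\cT';\cP(B),\ldots),\qquad(\cT';\partial S,\cP(B),\ldots),
\end{gather*}
where the dots stand for $\cF_2,\ldots,\cF_n$. These are formats, and the $\nu_i$
are acyclic by induction. We claim that
\begin{equation}\label{eq:lattice}
\nu_\Phi\asymp\nu_1\wedge\nu_2,\qquad\nu_1\vee\nu_2\asymp\nu_3\wedge\nu_4,\qquad
\nu_3\vee\nu_4=\nu_5,
\end{equation}
where $\asymp$ denotes equality up to factors depending on $k$.

The last identity is clear. In the other two, the left-hand side is at most the
right-hand side by the inclusions of families. For the reverse direction in the
first, suppose that $\nu_\Phi(t)\le r$. Then $t\in(E_1+E_2)\otimes
V_{\Gamma_1^c}$, where $E_1,E_2\subseteq V_{\Gamma_1}$ are each a sum of at most
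$r$ spaces $a\otimes V_{\Gamma_1\setminus S'}$ with $a\in V_{S'}$; here $S'=S$ for
$E_1$, and $S'\in\cF'$ for $E_2$. Choose a linear map $P$ on $V_{\Gamma_1}$ such
that $P$ maps $E_1+E_2$ into $E_1$ and $1-P$ maps it into $E_2$. By
Lemma~\ref{lm:mono}, $\nu_1(Pt)\le r$ and $\nu_2((1-P)t)\le r$.

For the reverse direction in the second, suppose that $(\nu_1\vee\nu_2)(t)\le r$.
Let $P$ be the map on $V_S$ given by Proposition~\ref{prop:uncross} for the family
$\cF'$. By Lemma~\ref{lm:mono}, $\nu_3(Pt)$ and $\nu_4((1-P)t)$ are $O_k(r)$. This
proves \eqref{eq:lattice}.

By \eqref{eq:lattice} and Lemma~\ref{lm:MV}(2), first $\nu_1\vee\nu_2$ and then
$\nu_\Phi$ is acyclic. The depth of the induction is bounded in terms of $k$, so
the constants depend only on $k$ and $m$.

For the last statement, take $\Phi=(\emptyset;\cF)$. We have just seen that
$\rk_S\vee\rk_{\cF'}$ is acyclic. By Lemma~\ref{lm:MV}(1), $t=t_S+t'$ with
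invariant summands such that $\rk_S(t_S)\lesssim r$ and $\rk_{\cF'}(t')\lesssim
r$. Now repeat with $t'$ and $\cF'$.
\end{proof}

Theorem~\ref{thm:cocycle} for finite $G$ is the case $k=d-1$, $V_0=V_d$ and
$\Phi=(\emptyset;\cP([k]))$.

\section{Proof of Theorem~\ref{thm:cocycle} for compact $G$}\label{sec:compact}

Let $K=\CC$ and let $G$ be a compact Lie group acting continuously and linearly.
Fix invariant Hermitian norms. We show that Proposition~\ref{prop:format} still
holds. Fractions and probabilities now refer to Haar measure, systems are defined
on finite subsets of $G$, and all cochains and systems are Borel and everywhere
defined. The estimates above do not involve $|G|$. Finiteness was used only to
make choices and to average, and we discuss these in turn.

\subsection{Borel choices}

The action of $G$ on its subsets of a given finite size has a Borel transversal,
because $G$ is compact. The stabiliser of a nonempty finite set $I$ still has at
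most $|I|$ elements. Our rank functions have semialgebraic sublevel sets, so the
splittings $x_1+x_2$ in Lemma~\ref{lm:MV} can be chosen semialgebraically.

The tuples $\tau$ in Lemma~\ref{lm:step} and $\sigma$ in Lemma~\ref{lm:pass} are
chosen so that a certain Borel function is at most its mean. For each $I$ the
valid choices have positive measure, so they can be made in a Borel fashion in $I$
by \cite[Corollary 18.7]{Kec95}. Finally, we take each primitive $\gamma_J$ to be
the one of least norm.

\subsection{Averaging}

Cochains were averaged over all of $G$ twice, both times in
Proposition~\ref{prop:laminar}. In the case $\cT=\emptyset$ we use instead that
the Borel cohomology of a compact group with coefficients in a finite-dimensional
representation vanishes in positive degrees \cite{Moo76,AM13}, and we
antisymmetrise the primitive.

For the second use, let a {\em weight} be a $G$-invariant, monotone, real-valued
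Borel function $w$ on finite subsets of $G$. Call a cochain $b$ {\em tame} if
$\|b(J)\|\le w(J)$ for some weight $w$ and all $J$. A tame cochain can be
averaged, since $g\mapsto g\,b(g^{-1}J)$ is bounded for each $J$. As $c$ is
equivariant, all $c_v$ with $\|v\|\le1$ are bounded by a single weight $w$. So we
define $U$ using tame primitives, and it remains to check the following: given
$w$, Theorem~\ref{thm:Master} holds with tame $b$ for all $z$ bounded by $w$.

In Lemma~\ref{lm:step}, for each $\sigma$ with property $(*)$, the primitive of
least norm depends linearly on the cocycle. So there is a least integer $\rho(I)\ge0$
such that all but a fraction $2\eps$ of the $\sigma$ satisfy $(*)$ together with
this condition: cocycles bounded by $J\mapsto w(I\cup J)$ have primitives bounded
by $\rho(I)$. The function $\rho$ is invariant and Borel.

Use this stronger property in place of $(*)$ in Lemma~\ref{lm:pass}. At each
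stage $\gamma_J$ is bounded by $\rho(I\cup J)$. So $\zeta_{j+1}$ is bounded by
$J\mapsto w^+(I\cup J)$ for a weight $w^+$ that does not depend on $\zeta$, and we
use $w^+$ at the next stage. Therefore all cochains subtracted in the proof of
Theorem~\ref{thm:Master} are tame. This proves Proposition~\ref{prop:format}, and
hence Theorem~\ref{thm:cocycle}, for compact $G$. \qed

\section{Proof of Theorems~\ref{thm:strength}, \ref{thm:ideal}
and~\ref{thm:prank}}

Now $K$ is perfect and $G$ is admissible.

\begin{prop}\label{prop:descent}
Let $t\in V_0\otimes\cdots\otimes V_k$ be $G$-invariant with
$\prk_{\ol{K}}(t)\le r$. Then $t=\sum_{S\in\cP([k])}t_S$ for $G$-invariant tensors
$t_S$ over $K$ with $\rk_S(t_S)\lesssim_kr$.
\end{prop}

\begin{proof}
If $G$ is reductive over $\CC$, apply Section~\ref{sec:compact} to a maximal
compact subgroup. It is Zariski dense in $G$, so it has the same invariants.

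If $G$ is finite, choose a finite Galois extension $K'/K$ such that $K'$ is large
and $\prk_{K'}(t)\le r$. The group $G\times\operatorname{Gal}(K'/K)$ acts
semilinearly on the $K'\otimes V_i$. It satisfies \eqref{eq:theta}, with $\theta$
any element of trace $1/|G|$. Apply Proposition~\ref{prop:format} to this group.
The resulting $t_S$ are $G$-invariant and defined over $K$, and matrix rank does
not depend on the field.
\end{proof}

Note that the column space $U_S\subseteq V_S$ of the invariant matrix $t_S$ is
$G$-stable.

\begin{proof}[Proof of Theorem~\ref{thm:prank}]
Let $Z\subseteq\prod_{i<d}V_i^*$ be the cone over $\ol{K}$ defined by
$t(x_1,\ldots,x_{d-1},\cdot)=0$. If $\prk_{\ol{K}}(t)\le r$, then $Z$ contains the
zero set of $r$ multilinear forms, so it has codimension at most $r$. The
dimension of a cone is upper semicontinuous, so the same holds if
$\ul{\prk}(t)\le r$. Now apply Lemma~\ref{lm:taylor} to the local equations of a
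largest component of $Z$ at a smooth point. As in \cite{CM23}, this gives
$\prk_{\ol{K}}(t)\le2^{d-1}r$. Proposition~\ref{prop:descent} finishes the proof.
\end{proof}

Let $\iota:S^eV\to V^{\otimes e}$ be polarisation and $\pi:V^{\otimes e}\to S^eV$
multiplication. Both are equivariant, $\pi\circ\iota=e!$, and $\pi(a\otimes
b)=\pi(a)\pi(b)$. Moreover, $\iota(ab)$ is the sum of the tensors
$\iota(a)\otimes\iota(b)$ over all ways of placing $\iota(a)$ in $\deg(a)$ of the
factors; see \cite[\S2.1]{BDLZ25}.

\begin{proof}[Proof of Theorem~\ref{thm:strength}]
We have $\ul{\prk}(\iota(f))\le2^dr$. By Theorem~\ref{thm:prank},
$\iota(f)\in\sum_SU_S\otimes V_{S^c}$ for stable spaces $U_S$ of dimension
$\lesssim_dr$, where $\emptyset\ne S\subsetneq[d]$. So $d!\,f$ lies in the ideal
generated by the stable spaces $\pi(U_S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
Over $\ol{K}$, apply Lemma~\ref{lm:taylor} at a smooth point of a component of
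codimension $h$ of the zero set of $I$. We find that $I$ lies in an ideal
generated by $dh$ forms of positive degree. For $1\le e\le d$, regard
$\iota|_{I_e}$ as an invariant tensor $t\in I_e^*\otimes V^{\otimes e}$. Then
$\prk_{\ol{K}}(t)\le2^ddh$. Apply Proposition~\ref{prop:descent} with
$V_0=I_e^*$ and $k=e$. This gives stable spaces $U_S\subseteq V_S$ of dimension
$\lesssim_dh$ with
\[ \iota(I_e)\subseteq\sum_{S\in\cP([e])}U_S\otimes V_{[e]\setminus S}. \]
So $I_e$ lies in the ideal generated by the $\pi(U_S)$. Take the sum of these
spaces over all $e$ and $S$.
\end{proof}

\section{Proof of Proposition~\ref{prop:Df}}

Take variables $x_i,y_j,z_{ij},u_{ia},v_{ja}$ with $i,j\in[r]$ and $a\in[r^2]$.
Put $q_i:=\sum_au_{ia}^2$ and $p_j:=\sum_av_{ja}^2$, and let
\[ f:=\sum_{i,j}x_iy_jz_{ij}+\sum_ix_iq_i+\sum_jy_jp_j. \]
This cubic has strength at most $2r$. Suppose that it lies in a subalgebra
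generated by $s<r^2/2$ elements of $D(f)$. Passing to their homogeneous
components, we find a space $\Lambda$ of linear forms with $\dim\Lambda\le s$ and
an identity
\[ f=\sum_\xi\ell_\xi\frac{\partial f}{\partial\xi}+c,\qquad
\ell_\xi\in\Lambda,\quad c\in S^3\Lambda, \]
where $\xi$ runs over the variables. Restrict $(z,u,v)$ to a subspace $E$ of
codimension at most $s$, chosen such that all forms in $\Lambda$ become forms in
$x$ and $y$ only.

The terms of degree two in $(z,u,v)$ give
$\sum_i(x_i-\ell_{x_i})q_i+\sum_j(y_j-\ell_{y_j})p_j=0$. A nontrivial linear
combination of the $q_i$ and $p_j$ has rank at least $r^2>2s$, so it does not
vanish on $E$. Hence $\ell_{x_i}=x_i$ and $\ell_{y_j}=y_j$ after the restriction.
Now set $u=v=0$. The terms of degree one in $z$ give
$\sum x_iy_jz_{ij}=2\sum x_iy_jz_{ij}$. So $z=0$ on $E\cap\{u=v=0\}$, although
this space has dimension at least $r^2-s>0$. This is a contradiction. \qed

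\begin{thebibliography}{BDLZ25}

\bibitem[AM13]{AM13} T.~Austin and C.~C.~Moore. Continuity properties of
measurable group cohomology. {\em Math. Ann.} 356, 2013.

\bibitem[BDLZ25]{BDLZ25} A.~Bik, J.~Draisma, A.~Lampert, and T.~Ziegler. Strength
and partition rank under limits and field extensions. arXiv:2502.10007.

\bibitem[BL24]{BL24} B.~Baily and A.~Lampert. Strength is bounded linearly by
Birch rank. arXiv:2410.00248.

\bibitem[CM23]{CM23} A.~Cohen and G.~Moshkovitz. Partition and analytic rank are
equivalent over large fields. {\em Duke Math. J.} 172, 2023.

\bibitem[CY26a]{CY26a} Q.~Chen and K.~Ye. Geometry of multilinear varieties over
infinite fields and its applications. arXiv:2605.04859.

\bibitem[CY26b]{CY26b} Q.~Chen and K.~Ye. Partition rank and analytic rank over
finite field. arXiv:2611.30721.

\bibitem[Der22]{Der22} H.~Derksen. The $G$-stable rank for tensors and the cap set
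problem. {\em Algebra Number Theory} 16, 2022.

\bibitem[EK16]{EK16} S.~Evra and T.~Kaufman. Bounded degree cosystolic expanders
of every dimension. In {\em Proceedings of STOC}, 2016.

\bibitem[Gro10]{Gro10} M.~Gromov. Singularities, expanders and topology of maps.
Part 2. {\em Geom. Funct. Anal.} 20, 2010.

\bibitem[Hru24]{Hru24} P.~Hrube\v{s}. A subquadratic upper bound on sum-of-squares
composition formulas. In {\em Proceedings of CCC}, 2024.

\bibitem[Kar23]{Kar23} T.~Karam. The interplay between bounded ranks of tensors
arising from partitions. arXiv:2310.11356.

\bibitem[Kec95]{Kec95} A.~S.~Kechris. {\em Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem[Kem78]{Kem78} G.~R.~Kempf. Instability in invariant theory. {\em Ann. of
Math.} 108, 1978.

\bibitem[KKL16]{KKL16} T.~Kaufman, D.~Kazhdan, and A.~Lubotzky. Isoperimetric
inequalities for Ramanujan complexes and topological expanders. {\em Geom. Funct.
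Anal.} 26, 2016.

\bibitem[KLP21]{KLP21} D.~Kazhdan, A.~Lampert, and A.~Polishchuk. Schmidt rank and
singularities. arXiv:2104.10198.

\bibitem[KP21a]{KP21a} D.~Kazhdan and A.~Polishchuk. Linear subspaces of minimal
codimension in hypersurfaces. arXiv:2107.08080.

\bibitem[KP21b]{KP21b} D.~Kazhdan and A.~Polishchuk. Almost invariant subspaces
and operators. arXiv:2107.08085.

\bibitem[KP21c]{KP21c} D.~Kazhdan and A.~Polishchuk. Schmidt rank of quartics over
perfect fields. arXiv:2110.10244.

\bibitem[KZ18]{KZ18} D.~Kazhdan and T.~Ziegler. Approximate cohomology. {\em
Selecta Math.} 24, 2018.

\bibitem[Moo76]{Moo76} C.~C.~Moore. Group extensions and cohomology for locally
compact groups. III. {\em Trans. Amer. Math. Soc.} 221, 1976.

\bibitem[Nas20]{Nas20} E.~Naslund. The partition rank of a tensor and $k$-right
corners in $\mathbb{F}_q^n$. {\em J. Combin. Theory Ser. A} 174, 2020.

\bibitem[Sch85]{Sch85} W.~M.~Schmidt. The density of integer points on homogeneous
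varieties. {\em Acta Math.} 154, 1985.

\end{thebibliography}

\end{document}
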